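\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\aaa}{\mathbf a}\newcommand{\bbb}{\mathbf b}
\newcommand{\ccc}{\mathbf c}\newcommand{\ddd}{\mathbf d}
\newcommand{\cC}{\mathcal C}\newcommand{\cM}{\mathcal M}\newcommand{\cE}{\mathcal E}
\newcommand{\Poin}{\mathsf{Poin}}\newcommand{\rank}{\mathsf{rank}}
\newcommand{\supp}{\mathsf{supp}}\newcommand{\exPsi}{\mathsf{ex}\Psi}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Posets and spheres realizing the Poincar\'e-extended $\aaa\bbb$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
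Dorpalen-Barry, Maglione, and Stump proved that the Poincar\'e-extended $\aaa\bbb$-index of an $R$-labeled poset $P$ has nonnegative coefficients. They asked for a geometric or poset-theoretic meaning of its value at $y=1$, the synthetic $\ccc\ddd$-index. We show that, for every nonnegative integer $y$, the extended $\aaa\bbb$-index is the ordinary $\aaa\bbb$-index of an explicit $R$-labeled poset, which is Cohen--Macaulay exactly when $P$ is. We also show that the synthetic $\ccc\ddd$-index is always the $\ccc\ddd$-index of an explicit Eulerian poset. For almost all matroids, and for all but finitely many simple matroids of each rank, it is the $\ccc\ddd$-index of a regular CW sphere.
\end{abstract}

\maketitle

\section{Introduction}

The flags of faces of an oriented matroid can be counted from its lattice of flats \cite[Proposition~4.6.2]{OM}. Billera, Ehrenborg, and Readdy turned this count into a formula for the $\ccc\ddd$-index \cite{BER}. Dorpalen-Barry, Maglione, and Stump deformed the count by a parameter $y$ and obtained the \emph{Poincar\'e-extended $\aaa\bbb$-index} of a graded poset \cite{DMS}. Their main theorem is a positive formula for this polynomial when the poset has an $R$-labeling. Hoster, Stump, and Vecchi later expressed it through the $\aaa\bbb$-index for all graded posets, which gives nonnegativity whenever the flag $h$-vector is nonnegative \cite{HSV}.

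\medskip
In a few cases the positivity has a structural reason: the extended $\aaa\bbb$-index is the $\aaa\bbb$-index of a second poset lying over the first. Such posets are known at $y=1$ for oriented matroids and oriented interval greedoids \cite{BER,ST}, and at positive integers $y$ for distributive lattices \cite{Hsiao,Ehr}. Whether the value at $y=1$ has a geometric or poset-theoretic interpretation for an arbitrary matroid is asked in \cite[Remark~2.16]{DMS}. Polytopes do not suffice, as the Fano matroid shows \cite[Example~2.17]{DMS}. A related result for arbitrary matroids is Swartz's representation by homotopy spheres, which retains Zaslavsky's count of cells \cite{Swartz}. Our concern is the count of all flags.

\medskip
We construct a second poset for every $R$-labeled poset and every nonnegative integer $y$. The main theorem of \cite{DMS} becomes the classical descent formula for this poset. At $y=1$, a different construction gives an Eulerian poset, and so answers the poset-theoretic question for all matroids. We then realize the same polynomial by a sphere for every matroid with sufficiently many hyperplanes.

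\medskip
Section~\ref{sec:main} contains the definitions and the three main theorems. They are proved in Sections~\ref{sec:CM}, \ref{sec:Euler}, and~\ref{sec:spheres}.

\section{Realizing the extended $\aaa\bbb$-index}\label{sec:main}

\subsection{Main definitions}

Throughout, $P$ is a finite graded poset of rank $n$ with minimum $\hat0$, maximum $\hat1$, and M\"obius function $\mu$. Put $\Poin(P;y)=\sum_{X}\mu(\hat0,X)(-y)^{\rank(X)}$. For a chain $\cC=\{\cC_1<\dots<\cC_k\}$ in $P\setminus\{\hat1\}$, put $\cC_{k+1}=\hat1$ and $\Poin_\cC(P;y)=\prod_{i=1}^k\Poin([\cC_i,\cC_{i+1}];y)$. The \Dfn{extended $\aaa\bbb$-index} is
\[
\exPsi(P;y,\aaa,\bbb)=\sum_{\cC}\Poin_\cC(P;y)\,w_0\cdots w_{n-1},
\]
where $w_i=\bbb$ if $\cC$ has an element of rank $i$, and $w_i=\aaa-\bbb$ otherwise. Its value at $y=1$ is a polynomial in $\ccc=\aaa+\bbb$ and $\ddd=\aaa\bbb+\bbb\aaa$, the \Dfn{synthetic $\ccc\ddd$-index}.

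The ordinary \Dfn{$\aaa\bbb$-index} of a graded poset $Q$ of rank $n+1$ is $\Phi(Q)=\sum_\cC w_1\cdots w_n$, summed over the chains of the proper part $Q\setminus\{\hat0,\hat1\}$. The poset $Q$ is \Dfn{Eulerian} if every nontrivial interval has equally many elements of even and odd rank. In that case $\Phi(Q)$, written in $\ccc$ and $\ddd$, is its \Dfn{$\ccc\ddd$-index}. We call $Q$ \Dfn{spherical} if the order complex of its proper part is a PL sphere. All open intervals of $Q$ are then spheres, so $Q\setminus\{\hat1\}$ is the face poset of a regular CW sphere \cite[Section~4.7]{OM}.

\medskip
A \Dfn{path} is a nonempty saturated chain, and its cover relations are its \Dfn{steps}. A path without steps is \Dfn{trivial}. Let $\lambda$ label the cover relations of $P$ by positive integers. A path is \Dfn{rising} if its labels weakly increase, and \Dfn{falling} if they strictly decrease. The labeling is an \Dfn{$R$-labeling} if there is exactly one rising path from $X$ to $Y$ whenever $X\le Y$. We use two standard properties of $R$-labelings \cite[Section~3.14]{EC}. First,
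\begin{equation}\label{eq:mobius}
(-1)^{\rank(Y)-\rank(X)}\mu(X,Y)=\#\{\text{falling paths from $X$ to $Y$}\}.
\end{equation}
Second, the $\aaa\bbb$-index is the sum of the \emph{descent words} of the maximal chains. These have a $\bbb$ at each strict descent of the labels and an $\aaa$ elsewhere.

\begin{definition}
Let $y$ be a nonnegative integer. A \Dfn{$y$-lift} of $P$ is a finite poset $\Sigma$ with a maximum, together with an order-preserving map $\supp\colon\Sigma\to P$, such that:
\begin{enumerate}
\item the poset $\widehat\Sigma$ obtained by adjoining a new minimum is graded of rank $n+1$, and each $\sigma\in\Sigma$ has rank $\rank(\supp\,\sigma)+1$ in it;
\item for $X<Y$, every element over $Y$ lies above exactly $\Poin([X,Y];y)$ elements over $X$.
\end{enumerate}
\end{definition}

Choosing a chain from the top down, we see that exactly $\Poin_\cC(P;y)$ chains of a $y$-lift map onto $\cC$. At $y=1$, this is the fiber formula for the face poset of an oriented matroid. In particular, every $y$-lift satisfies
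\begin{equation}\label{eq:lift}
\Phi(\widehat\Sigma)=\exPsi(P;y,\aaa,\bbb).
\end{equation}

\subsection{Main results}

Let $\cM$ be a maximal chain with labels $\lambda_1,\dots,\lambda_n$, set $\lambda_0=0$, and let $E\subseteq\{1,\dots,n\}$. The $\aaa\bbb$-monomial $\mathsf u(\cM,E)=v_0\cdots v_{n-1}$ of \cite{DMS}, in the form given in Section~4.2 there, has $v_i=\bbb$ exactly when
\begin{equation}\label{eq:word}
i\notin E,\ i+1\in E;\qquad\text{or}\quad i,i+1\in E,\ \lambda_i\le\lambda_{i+1};\qquad\text{or}\quad i,i+1\notin E,\ \lambda_i>\lambda_{i+1}.
\end{equation}

\begin{thm}\label{thm:CM}
Let $P$ be $R$-labeled, and let $y$ be a nonnegative integer. Then $P$ has a $y$-lift $\Sigma_y(P)$ with the following properties.
\begin{enumerate}
\item The poset $\widehat\Sigma_y(P)$ has an $R$-labeling. Its maximal chains correspond to the pairs $(\cM,E)$ together with a coloring of $E$ by $y$ colors, and the descent word of such a chain is $\mathsf u(\cM,E)$.
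\item The poset $\widehat\Sigma_y(P)$ is Cohen--Macaulay over a given field if and only if $P$ is.
\end{enumerate}
\end{thm}

By \eqref{eq:lift}, part (1) gives $\exPsi(P;y,\aaa,\bbb)=\sum_{(\cM,E)}y^{\#E}\mathsf u(\cM,E)$ for infinitely many $y$, and hence identically. This is the main theorem \cite[Theorem~2.7]{DMS}. The next result explains why the value at $y=1$ is a polynomial in $\ccc$ and $\ddd$.

\begin{thm}\label{thm:Euler}
Every $R$-labeled poset $P$ has a $1$-lift $\cE(P)$ such that $\widehat\cE(P)$ is Eulerian. In particular, the synthetic $\ccc\ddd$-index of every matroid is the $\ccc\ddd$-index of an Eulerian poset.
\end{thm}

Both constructions restrict to upper intervals, as the face poset of an arrangement does: the preimage of $[X,\hat1]$ is $\Sigma_y([X,\hat1])$, respectively $\cE([X,\hat1])$.

\begin{example}
Let $P$ have rank $2$ and three maximal chains, labeled $(1,2)$, $(2,1)$, and $(3,1)$. A $1$-lift is the incidence poset of a graph with six vertices and six edges, with a maximum added. Three concurrent lines in the plane give a hexagon. The lift $\Sigma_1(P)$ gives a $2$-cycle with four pendant edges, and $\cE(P)$ gives three disjoint $2$-cycles. All three have $\aaa\bbb$-index $\ccc^2+4\ddd$.
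\end{example}

\begin{remark}[The two lifts cannot be merged]
Let $P$ be the lattice of a projective plane of order $q\ge7$, with $v$ atoms and $v$ coatoms. No $1$-lift of $P$ is both Eulerian and Cohen--Macaulay over every upper interval. Otherwise its dual would be a cell decomposition of the $2$-sphere, with two vertices over each coatom. The edges over an atom would form a cycle through the vertices over $q+1$ coatoms, and would thus join at least $q$ distinct pairs of these fibers. Two coatoms cover only one common atom. We would obtain a simple planar graph with $2v$ vertices and $qv>6v$ edges, which is impossible.
\end{remark}

Once the support map is dropped, spheres exist in great generality.

\begin{thm}\label{thm:sphere}
There is an absolute constant $C$ with the following property. If a matroid of rank $n$ has at least $C\cdot3^n$ hyperplanes, then the synthetic $\ccc\ddd$-index of its lattice of flats is the $\ccc\ddd$-index of a spherical poset.
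\end{thm}

\begin{corollary}\label{cor:almost}
The synthetic $\ccc\ddd$-index is the $\ccc\ddd$-index of a regular CW sphere
\begin{enumerate}
\item for all but finitely many simple matroids of each rank, and
\item for a proportion of the matroids on $\{1,\dots,e\}$ that tends to $1$ as $e\to\infty$.
\end{enumerate}
\end{corollary}

We have not been able to remove the hypothesis on the number of hyperplanes. Whether every matroid has such a sphere remains open.

\section{The lift by colored falling paths}\label{sec:CM}

In this section we prove Theorem~\ref{thm:CM}. For $X\le Y$, let $F(X,Y)$ be the set of falling paths that start at $X$ and end weakly below $Y$, with each step colored by one of $y$ colors. By \eqref{eq:mobius}, it has $\Poin([X,Y];y)$ elements. For $K\in F(X,Y)$ and $J\in F(Y,Z)$, define $K\cdot J\in F(X,Z)$ by
\[
K\cdot J=\begin{cases}KJ&\text{if $K$ ends at $Y$ and the concatenation $KJ$ is falling,}\\ K&\text{otherwise.}\end{cases}
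\]
Let $\Sigma_y(P)=\bigsqcup_XF(X,\hat1)$, and let $\supp$ send a path to its first element. Declare $K\cdot J\le J$ for all $K\in F(X,Y)$ and $J\in F(Y,\hat1)$.

\begin{lemma}\label{lem:product}
The product is associative, the map $K\mapsto K\cdot J$ is injective, and $\Sigma_y(P)$ is a $y$-lift.
\end{lemma}

\begin{proof}
The element of $F(X,X)$ acts as an identity. So let $X<Y<Z$, let $K,J$ be as above, and let $I$ start at $Z$. The paths $J$ and $J\cdot I$ are both trivial or have the same first step. If $K$ ends at $Y$ and $KJ$ is falling, then both bracketings of $K\cdot J\cdot I$ give the concatenation of $K$ with $J\cdot I$. Otherwise both give $K$. This proves associativity, and hence that $\le$ is a partial order, with maximum $\{\hat1\}$.

The path $K$ is the part of $K\cdot J$ weakly below $Y$. This gives injectivity and the required count. Finally, suppose the ranks of $X<Z$ differ by at least two. Every element of $F(X,Z)$ then factors through some $Y$ with $X\lessdot Y<Z$: split off the first step of a nontrivial path, and write a trivial path as a product of two trivial paths. Thus covers map to covers. Since the minimal elements lie over $\hat0$, the poset $\widehat\Sigma_y(P)$ is graded as required.
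\end{proof}

The labeling below is suggested by the description of $\mathsf u(\cM,E)$ through signed labels in \cite{Stump,HSV}.

\begin{proof}[Proof of Theorem~\ref{thm:CM}(1)]
For $X\lessdot Y$, regard an element of $F(X,Y)$ as the step $X\lessdot Y$, either colored or \emph{blank}. The blank step stands for the trivial path. A product of consecutive such steps is their longest initial part that is colored and falling. By Lemma~\ref{lem:product}, for $K\in F(X,Y)$ the maximal chains of $[K\cdot J,J]$ correspond to the partly colored paths from $X$ to $Y$ with product $K$.

Label a cover by $\lambda(X,Y)$ if it comes from a blank step $X\lessdot Y$, and by $-\lambda(X,Y)-\rank(Y)/(n+1)$ if it comes from a colored one. Label the covers of the new minimum by $0$. Only the relative order of the labels matters, so they can be replaced by positive integers.

A partly colored path has weakly increasing labels exactly when it is a colored falling path followed by a blank rising path. In $[K\cdot J,J]$ the colored part must be $K$, and the blank part is then unique. In an interval starting at the new minimum, the colored part must be trivial. Hence we have an $R$-labeling. If $E$ is the set of colored steps of $\cM$, then the descents are exactly those listed in \eqref{eq:word}.
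\end{proof}

For part (2), we use two facts about Cohen--Macaulayness over a field.
\begin{itemize}
\item[(F1)] Let $f\colon A\to B$ be an order- and rank-preserving surjection of pure posets. If $B$ and all $f^{-1}(B_{\ge b})$ are Cohen--Macaulay, then so is $A$. This is the fiber theorem of Baclawski and Quillen; see \cite[Section~5]{BWW}.
\item[(F2)] If two Cohen--Macaulay complexes of dimension $n$ intersect in a Cohen--Macaulay complex of dimension $n-1$, then their union is Cohen--Macaulay. This follows from the Mayer--Vietoris sequence, applied to links.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:CM}(2)]
Let $P$ be Cohen--Macaulay. We show by induction on $n$ that $\Sigma_y(P)\setminus D$ is Cohen--Macaulay for every set $D$ of nontrivial paths starting at $\hat0$. The case $n=0$ is clear. For $n>0$, the poset $A=\supp^{-1}(P\setminus\{\hat0\})$ is Cohen--Macaulay of dimension $n-1$, by induction and (F1). For $K$ over $\hat0$, let $U_K\subseteq A$ be the set of elements above $K$.
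\begin{itemize}
\item If $K$ is trivial, then $U_K=A$.
\item If $K$ is a single step ending at $Y$, then all covers of $K$ lie over $Y$, and the trivial path at $Y$ is one of them. So $U_K$ is $\Sigma_y([Y,\hat1])$ with some nontrivial paths starting at $Y$ removed.
\item If $K$ has at least two steps, then its only cover is obtained by deleting the first step. So $U_K$ is a closed interval of $A$.
\end{itemize}
In each case $U_K$ is Cohen--Macaulay of dimension $n-1$. The order complex of $\Sigma_y(P)\setminus D$ arises from the cone over $A$ by attaching, one at a time, cones over some of the $U_K$. Now (F2) completes the induction. Taking $D=\emptyset$ and adjoining a minimum gives the assertion.

Conversely, the trivial paths form an order-preserving section of $\supp$. Each open interval of $P$ is therefore a retract of an open interval of $\Sigma_y(P)$ of the same dimension. If the latter has no reduced homology below that dimension, then neither has the former.
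\end{proof}

\section{The Eulerian lift}\label{sec:Euler}

In this section we prove Theorem~\ref{thm:Euler}. We build a poset with half the required fiber sizes and then double it. The doubling is the horizontal double used by Bayer and Hetyei \cite{BH}.

Put $\epsilon(X)=(-1)^{n-\rank(X)}$, and call $X$ \Dfn{even} if $\epsilon(X)=1$ and \Dfn{odd} otherwise. Let $H$ be the set of uncolored falling paths that end at an even element, viewed as subsets of $P$. For $K,J\in H$ with $\min K<\min J$, write $K<J$ if
\begin{itemize}
\item[($\alpha$)] $J$ is a final segment of $K$, or
\item[($\beta$)] $\max K\le\min J$, and $K\cup J$ is not a falling path.
\end{itemize}
Note that ($\beta$) includes the case in which the chain $K\cup J$ is not saturated.

\begin{lemma}\label{lem:half}
\begin{enumerate}
\item The relation $<$ is a strict partial order with maximum $\{\hat1\}$.
\item If $X<Y=\min J$, then exactly $\frac12\Poin([X,Y];1)$ elements $K<J$ have $\min K=X$.
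\item If $K$ has at least two steps and $K'=K\setminus\{\min K\}$, then $K<J$ if and only if $K'\le J$.
\item If $K\lessdot I$ in $H$, then $\min K\lessdot\min I$ in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K<J<I$. If $J$ is a final segment of $K$, then whichever condition holds for $(J,I)$ also holds for $(K,I)$. Otherwise $\max K\le\min J<\min I$, and we must show that $K\cup I$ is not a falling path. If it were, then $\max K=\min J\lessdot\min I$. If $(J,I)$ satisfies ($\alpha$), then $K\cup J=K\cup I$, contradicting ($\beta$) for $(K,J)$. If $(J,I)$ satisfies ($\beta$), then $J$ is trivial, because $\min I$ is odd. So $J\cup I$ is a final segment of $K\cup I$, again a contradiction. Finally, a path in $H$ ends at $\hat1$ or at least two ranks lower, so $\{\hat1\}$ is the maximum.

(2) By \eqref{eq:mobius} and $\sum_{X\le W\le Y}\mu(X,W)=0$, there are $\frac12\Poin([X,Y];1)$ falling paths from $X$ to an even element weakly below $Y$. Send such a path $K$ to $K\cup J$ if this is a falling path, and to $K$ otherwise. This is a bijection onto the set to be counted. Its inverse cuts a path at its last even element weakly below $Y$.

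(3) The proper final segments of $K$ are the final segments of $K'$. Moreover, $K$ and $K'$ have the same last step, so ($\beta$) is the same condition for both.

(4) Let $K<I$, and suppose the ranks of $X=\min K$ and $Z=\min I$ differ by at least two. We find $J$ with $K<J<I$. If $K$ has at least two steps, take $J=K'$. If $K=\{X\lessdot W\}$, then $(K,I)$ satisfies ($\beta$). Take $J=\{W\}\cup I$ if this is a falling path, and $J=\{W\}$ otherwise.

If $K=\{X\}$, choose a rising path $X\lessdot Y\lessdot Y^*$ with $Y^*\le Z$. By (2), there are $J<J^*\le I$ starting at $Y$ and $Y^*$, respectively. As $Y$ is odd, $J$ is nontrivial. Either of ($\alpha$) and ($\beta$) forces its first step to be $Y\lessdot Y^*$. Hence $K\cup J$ is not falling, and $K<J$.
\end{proof}

Let $\cE(P)$ consist of $\{\hat1\}$ and two incomparable copies of every other element of $H$. A copy of $K$ is less than a copy of $J$ when $K<J$, and $\supp$ sends the copies of $K$ to $\min K$. By Lemma~\ref{lem:half}, this is a $1$-lift.

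\begin{proof}[Proof of Theorem~\ref{thm:Euler}]
Fix a copy $\sigma$ of some $I\in H$, and put $Z=\min I$. For $A\subseteq H$, let $\chi(A)$ be the sum of $\epsilon(\supp\,\tau)$ over all $\tau\le\sigma$ that are copies of elements of $A$. For $W\le Z$, the lift property gives
\begin{equation}\label{eq:chi}
\chi\{J\mid\min J\ge W\}=\sum_{W\le Y\le Z}\epsilon(Y)\Poin([Y,Z];1)=\sum_{W\le Y\le V\le Z}\epsilon(V)\mu(Y,V)=\epsilon(W).
\end{equation}
The case $W=\hat0$ is the Eulerian condition for the interval from the new minimum to $\sigma$. For the other intervals with top $\sigma$, it suffices to prove
\begin{equation}\label{eq:claim}
\chi(H_{\ge K})=\epsilon(\min K)\qquad\text{for all }K\le I.
\end{equation}
Indeed, for $K<I$, discarding one copy of $K$ leaves an interval with signed sum zero.

The case $K=I$ is clear. Let $K<I$, and use induction on the number of steps of $K$. If there are at least two, then Lemma~\ref{lem:half}(3) gives
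\[
\chi(H_{\ge K})=2\epsilon(\min K)+\chi(H_{\ge K'})=\epsilon(\min K).
\]

Now let $K$ have at most one step, and put $W=\max K$. Then $W$ is even and $W\le Z$. Among the $J\in H$ with $\min J\ge W$, those not in $H_{\ge K}$ form the set
\[
B=\{J\in H\mid \min J\ge W,\ J\text{ is nontrivial},\ K\cup J\text{ is a falling path}\}.
\]
This set splits into pairs $\{J,J\setminus\{W\}\}$ with $\min J=W$. By parity, each such $J$ has at least two steps. Since $I\notin B$, Lemma~\ref{lem:half}(3) shows that both members of a pair are below $I$, or neither is. Their signs are opposite, so $\chi(B)=0$.

By \eqref{eq:chi}, the elements $J\ge K$ with $\min J\ge W$ therefore contribute $1$ to $\chi(H_{\ge K})$. If $K$ is trivial, these are all elements of $H_{\ge K}$. If $K$ has one step, the only other element is $K$, which contributes $-2$. In both cases \eqref{eq:claim} holds.
\end{proof}

\section{Spheres for matroids}\label{sec:spheres}

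In this section we prove Theorem~\ref{thm:sphere} and Corollary~\ref{cor:almost}. We first construct a family of spheres with adjustable $\ccc\ddd$-indices. We then prove two inequalities for matroids, which allow us to match the coefficients one at a time.

Assume $n\ge2$. A set $S\subseteq\{1,\dots,n-1\}$ is \Dfn{sparse} if it contains no two consecutive integers. The letters $R$ and $S$ always denote sparse sets. We write $x_S=\prod_{s\in S}x_s$ for the $\ccc\ddd$-monomial of degree $n$ whose letters $\ddd$ occupy the positions $s,s+1$ for $s\in S$. In particular, $1$ stands for $\ccc^n$.

\subsection{A family of spheres}

A \Dfn{box} on $S\neq\emptyset$ is a tuple $z=(z_s)_{s\in S}$ of positive integers. Put
\begin{equation}\label{eq:G}
G_z=\prod_{s\in S}(1+z_sx_s)-1+2\sum_{r=\min S+1}^{n-1}x_r\prod_{s\in S,\ s\ge r+2}(1+z_sx_s).
\end{equation}

We need the \emph{unzipping} operation of Murai and Nevo \cite[Section~2]{MN}, which reverses Reading's zipping \cite{Reading}. Let $p\lessdot q$ lie in the proper part of a graded poset. Add an element $p'$ above everything strictly below $p$, and an element $q'$ below everything strictly above $q$. Replace the cover $p\lessdot q$ by $p\lessdot q'$, $p'\lessdot q'$, and $p'\lessdot q$. In the order complex, this subdivides the edge $\{p,q\}$ into three edges, so spherical posets stay spherical. Counting chains shows that the $\aaa\bbb$-index grows by $\Phi([\hat0,p])\,\ddd\,\Phi([q,\hat1])$.

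\begin{proposition}\label{prop:boxes}
For every finite list of boxes, $1+\sum_zG_z$ is the $\ccc\ddd$-index of a spherical poset.
\end{proposition}

\begin{proof}
Call $p$ \emph{plain} if the open interval $(\hat0,p)$ is an ordinal sum of two-element antichains. Then $\Phi([\hat0,p])$ is a power of $\ccc$. Such an ordinal sum also settles the case of the empty list.

Given a box $z$ on $S$, form the poset whose proper part is the following ordinal sum. For $s\in S$, the ranks $s$ and $s+1$ hold the vertices and edges of a $(z_s+2)$-gon. Every other rank holds a two-element antichain. Ordinal sums give joins of order complexes and products of $\aaa\bbb$-indices. So this poset is spherical with $\ccc\ddd$-index $\prod_s(1+z_sx_s)$. Its elements of rank $\min S+1$ are plain.

For $r=\min S+1,\dots,n-1$ in turn, choose a plain element $p$ of rank $r$ and a cover $p\lessdot q$. Unzip $p\lessdot q$, and then unzip $p'\lessdot q$. The earlier steps have not changed $[q,\hat1]$, so this adds the $r$-th term of the last sum in \eqref{eq:G}, including its factor $2$. The two new elements of rank $r+1$ are plain. We end with a spherical poset that has $\ccc\ddd$-index $1+G_z$ and at least two plain coatoms.

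Given two such posets, delete one plain coatom from each, identify the sets of elements below the deleted coatoms, and identify the maxima. The new order complex consists of two PL balls glued along their boundaries, so it is a PL sphere. Counting chains shows that the new $\ccc\ddd$-index is the sum of the old ones minus $\ccc^n$. At least two plain coatoms remain, so the gluing can be repeated.
\end{proof}

\subsection{Two inequalities}

Let $P$ be a geometric lattice of rank $n$ with $h$ coatoms. Number its atoms, and label $X\lessdot Y$ by the least atom that is weakly below $Y$ and not weakly below $X$. This is an $R$-labeling \cite[Section~3.14]{EC}. A \Dfn{word} is the label sequence $\ell_1\cdots\ell_n$ of a maximal chain. Its letters are distinct, and their successive joins recover the chain.

A \Dfn{peak} is a position $i<n$ with $\ell_i>\ell_{i+1}$ such that $i=1$ or $\ell_{i-1}<\ell_i$. By \cite[Corollary~2.9]{DMS} at $y=1$, the synthetic $\ccc\ddd$-index is $\sum_S\alpha_Sx_S$, where
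\[
\alpha_S=2^{\#S}\cdot\#\{\text{words with peak set }S\},\qquad\alpha_\emptyset=1.
\]

We use the following switching property; compare \cite{NS}. \emph{Interchanging two adjacent letters $\ell_i<\ell_{i+1}$ of a word gives a word.} To see this, let $X\lessdot Y\lessdot Z$ carry these labels, and put $Y'=X\vee\ell_{i+1}$. Since $Y\wedge Y'=X$, the step $X\lessdot Y'$ has label $\ell_{i+1}$. The atom $\ell_i$ is the least one below $Z$ and not below $X$, and it is not below $Y'$. So $Y'\lessdot Z$ has label $\ell_i$.

For $s\in S\setminus\{\min S\}$, let $s^-<s<s^+$ be the neighbors of $s$ in $S\cup\{n+1\}$.

\begin{lemma}\label{lem:upper}
For $s\in S\setminus\{\min S\}$ and $u=s-s^-$, we have
$\alpha_S\le(2^u-2)\binom{s^+-s^-}{u}\alpha_{S\setminus\{s\}}$.
\end{lemma}

\begin{proof}
Take a word with peak set $S$. Its decreasing run starting at $s$ ends at some position $v<s^+$. Sort the positions $s^-,\dots,v$ into decreasing order. By switching, the result is a word. The letter at $s^-$ does not decrease and the letter at $v$ does not increase. So the new peak set is $S\setminus\{s\}$, and $v$ is the end of the decreasing run starting at $s^-$.

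The old word is determined by the new one and by the old letters in positions $s^-,\dots,s-1$. There are at most $\binom{s^+-s^-}{u}$ choices for the set of these letters. They begin with a descent, decrease to their minimum, and then increase, which leaves $2^{u-1}-1$ orders. The factor $2^{\#S}$ accounts for the remaining $2$.
\end{proof}

For $R=\{r_1<\dots<r_k\}$, put $g_i=r_{i+1}-r_i$ and
\[
\nu(R)=\frac{(n-1)!}{(r_1-1)!\,g_1!\cdots g_{k-1}!\,(n-r_k)!}\ \prod_{i=1}^{k-1}\frac{2^{g_i}-2}{g_i},\qquad\nu(\emptyset)=1.
\]
Since every $g_i\ge2$, we have $\nu(R\setminus\{r_1\})\le\nu(R)$.

\begin{lemma}\label{lem:lower}
For $R\ne\emptyset$, we have $\alpha_R\ge2(h-1)\,\nu(R)/n^2$.
\end{lemma}

\begin{proof}
Fix one of the $h-1$ coatoms not on the rising maximal chain. The rising path to it, followed by $\hat1$, has a word with $\ell_1<\dots<\ell_{n-1}>\ell_n$. By switching, every permutation of the first $n-1$ letters gives a word whose chain contains the same coatom.

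Cut the positions $1,\dots,n-1$ just before each $r_i$. This gives blocks of sizes $r_1-1,g_1,\dots,g_{k-1},n-r_k$. Distribute the letters among the blocks so that $\ell_{n-1}$ is in the last one. This allows at least a fraction $1/n$ of all distributions. Order the first block increasingly and the last block decreasingly. Order the block of size $g_i$ in one of the $2^{g_i-1}-1$ ways that begin with a descent, decrease to the minimum, and then increase.

For each $r_i>1$, now sort increasingly the range that runs from the minimum of the preceding block through position $r_i$. These ranges are disjoint. Sorting does not increase the first letter of a range and does not decrease the last, and $\ell_{n-1}$ stays at position $r_k$. Hence the resulting word has peak set $R$.

The ranges are the maximal increasing runs of the result that end at the $r_i$. A preimage is determined by which letter of each range stood at $r_i$, so there are at most $r_1g_1\cdots g_{k-1}$ preimages. Using $r_1\le n$ and multiplying by $2^k(h-1)$ gives the bound.
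\end{proof}

\subsection{Matching the coefficients}

For $g\ge2$, put
\[
\eta_g=\sum 2^{-\lceil u_0/2\rceil-u_1-\dots-u_{t-1}-\lfloor u_t/2\rfloor},
\]
summed over all compositions $g=u_0+\dots+u_t$ with $t\ge1$ and all parts at least $2$. The series $\sum_g\eta_g(6/5)^g$ converges, because $6/5<\sqrt2$ and $\sum_{u\ge2}(3/5)^u<1$. Thus $\kappa=\sup_g g^2\eta_g$ is a finite positive constant. Put $L=\lceil\sqrt{3\kappa n}\,\rceil$ and $N=n+L$. For $s\in S\setminus\{\min S\}$, define the positive integer
\[
j(S,s)=(2^u-2)\binom{N-s^-}{u}\,2^{\lceil u/2\rceil+\lfloor u'/2\rfloor},\qquad u=s-s^-,\quad u'=s^+-s.
\]
These numbers will bound the entries of our boxes. The next two lemmas control the effect of a box on $S$ on the monomials other than $x_S$.

\begin{lemma}\label{lem:first}
For $R\ne\emptyset$, we have
\[
\sum_{S\supsetneq R,\ \min S=\min R}\ \frac{\alpha_S}{\prod_{s\in S\setminus R}j(S,s)}\le\frac{\alpha_R}{2}.
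\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:upper} to delete the elements of $S\setminus R$ from right to left. Suppose $s$ lies between consecutive elements $r<r'$ of $R\cup\{n+1\}$, and put $g=r'-r$. When $s$ is deleted, its neighbors are $s^-$ and $r'$. Since $u\ge2$ and $r'\le N$,
\[
\binom{r'-s^-}{u}\Big/\binom{N-s^-}{u}\le\Big(\frac{r'-s^-}{N-s^-}\Big)^2\le\min\{1,\,g^2/L^2\}.
\]
The nonempty choices for the part of $S$ between $r$ and $r'$ are the compositions in the definition of $\eta_g$. Together they contribute a factor of at most $g^2\eta_g/L^2\le1/(3n)$. There are at most $n$ gaps, so the sum is at most $\big((1+\frac1{3n})^n-1\big)\alpha_R\le\alpha_R/2$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\Pi(R)=\sum_{S}\prod_{s\in R\setminus\{\min S\}}j(S,s)$, summed over the nonempty $S\supseteq R$. Then
\[
\Pi(R)\le n^2N^L(2.99)^n\,\nu(R).
\]
\end{lemma}

\begin{proof}
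We have $\Pi(\emptyset)\le2^n$, so let $R=\{r_1<\dots<r_k\}$ be nonempty, and put $r_0=1$. The binomial factor of $j(S,r_i)$ is at most $\binom{N-r_{i-1}}{N-r_i}$. The product of these bounds is
\[
\frac{(N-1)!}{(r_1-1)!\,g_1!\cdots g_{k-1}!\,(N-r_k)!},
\]
which is at most $N^L$ times the multinomial coefficient in $\nu(R)$.

Assign the factor $(2^u-2)2^{\lceil u/2\rceil}$ of $j(S,r_i)$ to the stretch before $r_i$, and the factor $2^{\lfloor u'/2\rfloor}$ to the stretch after it. For an upper bound, we include the latter factor even if $r_i=\min S$. We can then sum over the choices of $S$ in each stretch separately.

The stretch before $r_1$ gives at most $1+\sum_{u=2}^{r_1-1}2^{r_1-u}2^{u+\lceil u/2\rceil}\le n2^{3r_1/2}$. The stretch after $r_k$ gives at most $\sum_{u'=2}^{n+1-r_k}2^{n+1-r_k-u'}2^{\lfloor u'/2\rfloor}\le n2^{n-r_k}$.

In a stretch of length $g=g_i$, the empty choice gives $(2^g-2)2^g$. A composition $g=u_0+\dots+u_t$ with $t\ge1$ gives
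\[
(2^{u_t}-2)\,2^{\lfloor u_0/2\rfloor+\lceil u_t/2\rceil}\le(2^g-2)2^g\cdot\tfrac12\,2^{-3u_0/2}\,4^{-u_1-\dots-u_{t-1}}.
\]
We have $\sum_{u\ge2}2^{-3u/2}<\frac15$ and $\sum_{u\ge2}4^{-u}=\frac1{12}$, and $\frac12\cdot\frac15\cdot\frac{12}{11}<\frac19$. So this stretch gives at most
\[
\tfrac{10}{9}(2^g-2)2^g\le(2.99)^g\,\frac{2^g-2}{g}.
\]
The last inequality is checked directly for $g=2,3$ and follows for larger $g$ by induction. Multiplying the bounds and using $2^{3/2}<2.99$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Since $N^L=\exp(O(\sqrt n\log n))$, there is a constant $C\ge2$ with $C3^n-1\ge3n^5N^L(2.99)^n$ for all $n\ge2$. Assume $h\ge C3^n$, which forces $n\ge2$. Lemmas~\ref{lem:lower} and~\ref{lem:second} give, for $R\ne\emptyset$,
\begin{equation}\label{eq:room}
n\big(\Pi(R)+2\,\Pi(R\setminus\{\min R\})\big)\le\alpha_R/2.
\end{equation}

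Order the nonempty sparse sets by increasing minimum, and for equal minimum by decreasing size. For a box $z$ on $S$, the coefficient of $x_S$ in $G_z$ is $\prod_sz_s$, and every other monomial of $G_z$ belongs to a later set. We treat the sets in this order.

At $S=\{s_1<\dots<s_k\}$, let $\rho_S\le\alpha_S$ be $\alpha_S$ minus the coefficient of $x_S$ produced by the boxes chosen so far. Provided that $\rho_S\ge0$, put $j_i=j(S,s_i)$ for $i\ge2$ and expand
\[
\rho_S=\sum_{i=1}^k\delta_i\,j_{i+1}\cdots j_k
\]
with nonnegative integers $\delta_i$ such that $\delta_i<j_i$ for $i\ge2$. For every $i$ with $\delta_i>0$, add the box $(1,\dots,1,\delta_i,j_{i+1},\dots,j_k)$ on $S$. The coefficient of $x_S$ is now $\alpha_S$, and later boxes do not change it.

It remains to show that $\rho_R\ge0$ when $R$ is reached. Put $R'=R\setminus\{\min R\}$. A box on an earlier set $S$ can contribute to $x_R$ in three ways.
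\begin{itemize}
\item The box with $i=1$ contributes through the first product in \eqref{eq:G} if $\min S\in R\subsetneq S$. Since $\delta_1j_2\cdots j_k\le\alpha_S$, this contribution is at most $\alpha_S/\prod_{s\in S\setminus R}j(S,s)$.
\item Every other contribution through the first product requires $R\subseteq S$, and is at most $\prod_{s\in R\setminus\{\min S\}}j(S,s)$.
\item A contribution through the last sum in \eqref{eq:G} requires $R'\subseteq S$ and $\min S<\min R$, and is at most $2\prod_{s\in R'}j(S,s)$.
\end{itemize}
By Lemma~\ref{lem:first}, the contributions of the first kind total at most $\alpha_R/2$. There are at most $n$ boxes on each set, so by \eqref{eq:room} the others also total at most $\alpha_R/2$. Hence $\rho_R\ge0$.

The procedure ends with $1+\sum_zG_z=\sum_S\alpha_Sx_S$, and Proposition~\ref{prop:boxes} supplies the sphere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
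Every flat is an intersection of hyperplanes. So only finitely many geometric lattices have fewer than $C3^n$ coatoms, which proves (1).

For (2), a matroid on $e$ elements that is not covered by Theorem~\ref{thm:sphere} has rank at least $0.6e$ or has fewer than $C3^{0.6e}$ hyperplanes. Encode it by its bases in the first case and by its hyperplanes in the second. Since $\binom{e}{n}\le1.97^e$ for $n\ge0.6e$, and $3^{0.6}<1.94$, there are only $2^{O(1.97^e)}$ such matroids. By Knuth's bound \cite{Knuth}, the total number of matroids is at least $2^{2^e/e^2}$ for large $e$.
\end{proof}

\end{document}
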